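\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\Cell}{{\mathcal C}ell}
\newcommand{\A}{{\mathcal A}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bU}{{\mathbb U}}
\newcommand{\bfn}{{\mathbf n}}
\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\bS}{{\mathbf S}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Quinn spectra and joins of simplices}
\author{Claude}
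\date{Autonomous unpublished manuscript}

\begin{abstract}
Laures and McClure showed that the Quinn spectrum of an ad theory is weakly
equivalent to a symmetric spectrum, and that strictly associative products of
ads make the latter a ring spectrum or, for a family of theories, a monoidal
functor. We give a short proof. An ad on a product of $k$ simplices can be read
as an ad on their join, and this identifies the $k$-th space of the symmetric
spectrum with an iterated loop space of a space of Quinn's spectrum. The
resulting equivalence is strictly natural, and gluing and cylinders are needed
only to verify the Kan condition.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of the main theorem of
Laures and McClure \cite{LM}, by which the Quinn spectrum of a multiplicative
ad theory is weakly equivalent to a strictly associative ring spectrum. We keep
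their axioms and their symmetric spectrum, and we argue directly from the
axioms.

\subsection{The two spectra of an ad theory}

The guiding example of an ad theory is topological bordism. There an ad of
degree $k$ on a ball complex assigns to each $d$-cell a $(d-k)$-manifold, whose
boundary is pieced together from the manifolds assigned to the faces. The ads
of degree $k$ on simplices form a semisimplicial set, and its realization $Q_k$
is the $k$-th space of Quinn's spectrum $\bQ$ \cite{Quinn}.

The product of ads on $K$ and $L$ is an ad on $K\times L$. Following an idea of
Ranicki \cite{Ranicki} and Weiss and Williams \cite{WW}, Laures and McClure
therefore consider the realization $M_k$ of the ads of degree $k$ on products
of $k$ simplices. They prove that these spaces form a symmetric spectrum $\bM$,
that $\bM$ is a positive $\Omega$ spectrum weakly equivalent to $\bQ$, and that
a strictly associative product makes $\bM$ a ring spectrum
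\cite[Proposition 17.5, Corollary 17.9, Theorem 18.5]{LM}. In the same way they
obtain monoidal functors from Poincar\'e bordism and symmetric L-theory
\cite[Theorem 19.2]{LM}.

\subsection{Earlier proofs}

Most of the work in \cite{LM} goes into comparing $\bM$ with $\bQ$. Bordism
classes of ads are first shown to form a homotopy functor, by the theory of
\cite{BRS}. This is applied to auxiliary ad theories in an induction over the
semisimplicial directions. Each step uses a homology spectral sequence, the
commutation of loops with realization, and the Whitehead theorem for
$H$-spaces. The resulting maps $Q_k\to M_k$ commute with suspension only up to
a homotopy, which is built from the cylinder axiom and a further inductive
construction.

The sequel \cite{LM2} builds on this comparison, and we know of no other proof
for general ad theories. For particular theories there are $\infty$-categorical
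constructions of the multiplicative structure; see \cite{nine} for L-theory and
\cite{BK} for smooth bordism.

\subsection{The present proof}

To choose a face of $\Delta^{n_1}\times\cdots\times\Delta^{n_k}$ is to choose a
nonempty set of vertices in each factor. The same data give a face of the join
$\Delta^{n_1}*\cdots*\Delta^{n_k}$ which meets every factor. Since the join is
itself a simplex, the reindexing axiom gives a map
\[
g_k:M_k\to\Omega^{k-1}Q_{2k-1}.
\]
One application of semisimplicial approximation shows that $g_k$ is a weak
equivalence, and the same argument shows that $\bQ$ is an $\Omega$ spectrum.
The maps $g_k$ turn suspension in $\bM$ into double suspension in $\bQ$, up to
a change of coordinates on a sphere. This gives the comparison of $\bM$ with
$\bQ$ (Theorem \ref{main1}). The join also absorbs the signs in the
multiplicative theory (Theorem \ref{main2}), because suspension adds two
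vertices, and moving two vertices past others is an even permutation.

The argument gives slightly more than \cite{LM}. The comparison is strictly
natural, even for morphisms which do not preserve cylinders. Moreover, the
gluing and cylinder axioms can be replaced by the Kan condition (Remark
\ref{kanonly}). We do not reprove the results of \cite{LM} which construct
examples; they serve only to supply theories to which the theorems apply.

Several of the ingredients are old. Evaluating a simplicial object on joins is
Illusie's total d\'ecalage \cite{Illusie,Stevenson}, and joins were used to
suspend and multiply combinatorial spectra by Kan \cite{Kan} and by Kan and
Whitehead \cite{KW}. The proof of Proposition \ref{loop} adapts the standard
way of retracting a singular complex onto a Kan complex (see \cite{Fritsch}).
The proof of Lemma \ref{kan} is the argument of \cite[Lemma 14.7]{LM},
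specialized to horns. Our contribution is the use of the join to compare $\bM$
with $\bQ$.

\subsection{Outline}

Section \ref{axioms} recalls the axioms. Section \ref{loops} proves the one
homotopy-theoretic proposition that we need, and Section \ref{quinn} applies it
to $\bQ$. In Section \ref{joins} we define $\bM$ and rewrite it in terms of
joins. Section \ref{compare} compares the two spectra, and Section \ref{mult}
treats products.

\section{Ad theories}
\label{axioms}

The definitions in this section are from \cite[Sections 2 and 3]{LM}.

A \emph{ball complex} $K$ is a finite collection of PL balls (the
\emph{cells}) in a Euclidean space, with disjoint interiors, such that the
boundary of each cell is a union of cells. A \emph{subdivision} of $K$ is a
ball complex with the same underlying space, each of whose cells lies in a cell
of $K$. Products of cells are oriented so that
$\partial(\sigma\times\tau)=\partial\sigma\times\tau+
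(-1)^{\dim\sigma}\sigma\times\partial\tau$.

\begin{definition}
A \emph{$\Z$-graded category} is a small category $\A$ with an endofunctor $i$
such that $i^2=1$, an $i$-invariant integer dimension for objects which every
non-identity morphism strictly raises, and an $i$-invariant functor
$n\mapsto\emptyset_n$ from the poset $\Z$ with $\dim\emptyset_n=n$. A
\emph{$k$-morphism} is a functor which lowers dimensions by $k$ and commutes
with $i$ and $\emptyset$.
\end{definition}

For a subcomplex $L\subset K$, the $\Z$-graded category $\Cell(K,L)$ has as
objects the $\emptyset_n$ and the oriented cells of $K$ not in $L$. Besides the
identities, there is one morphism from each cell to each cell of which it is a
proper face, whatever the orientations, and one from $\emptyset_n$ to each
object of dimension greater than $n$. The functor $i$ reverses orientations,
and we write $-\sigma$ for $i\sigma$. If $L$ is empty we write $\Cell(K)$.

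A \emph{pre $K$-ad} of degree $k$ is a $k$-morphism $\Cell(K)\to\A$. It is
\emph{trivial} if it factors through $\emptyset:\Z\to\A$ by way of the shifted
dimension function. As in \cite{LM}, the pre $K$-ads which are trivial on $L$
are identified with the $k$-morphisms $\Cell(K,L)\to\A$.%
\footnote{This identification is part of the framework of \cite{LM} and is
presupposed by axiom (e). It is automatic if $\emptyset_n$ has a unique
morphism to each object of higher dimension, as it does in the examples there.}
A $k$-morphism $\theta:\Cell(K_1,L_1)\to\Cell(K_2,L_2)$ is
\emph{incidence-compatible} if it multiplies incidence numbers by $(-1)^k$. For
$F$ of degree $l$ we put $\theta^*F=i^{kl}\circ F\circ\theta$.

\begin{definition}
\label{defad}
An \emph{ad theory} with target $\A$ specifies, for each $K$ and $k$, a set
$\ad^k(K)$ of pre $K$-ads of degree $k$, called \emph{ads}. We write
$\ad^k(K,L)$ for the ads which are trivial on $L$. The axioms are these.
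\begin{enumerate}
\item[(a)] Ads pull back to ads along isomorphisms and inclusions of ball
complexes.
\item[(b)] Trivial pre-ads are ads.
\item[(c)] If $F$ is an ad, so is $iF$.
\item[(d)] A pre-ad whose restriction to every cell is an ad is an ad.
\item[(e)] (Reindexing) An incidence-compatible $k$-isomorphism $\theta$ as
above gives a bijection $\theta^*:\ad^l(K_2,L_2)\to\ad^{l+k}(K_1,L_1)$.
\item[(f)] (Gluing) For every ad on a subdivision $K'$ of $K$, there is a
$K$-ad which agrees with it on the common subcomplexes of $K$ and $K'$.
\item[(g)] (Cylinder) There is a map $J:\ad^k(K)\to\ad^k(K\times I)$, natural
in $K$ and preserving trivial ads, such that $JF$ restricts to $F$ at both
ends.
\end{enumerate}
A \emph{morphism} of ad theories is a $0$-morphism of targets which preserves
ads.
\end{definition}

We will verify identities between ads by displaying their values on cells. In
each case the identity comes from an equation between functors with values in
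categories $\Cell(K,L)$. Such functors are determined by their values on
objects, so the identities hold on morphisms too.

\section{Loop spaces of Kan complexes}
\label{loops}

All spaces are compactly generated. Let $\Delta_\inj$ be the category of the
ordered sets $[n]=\{0,\dots,n\}$ and increasing injections. A \emph{$k$-fold
semisimplicial set} $X$ is a contravariant functor from $\Delta_\inj^k$ to
sets; we omit ``$k$-fold'' when $k=1$. Its realization $\|X\|$ has a cell
$\Delta^\bfn=\Delta^{n_1}\times\cdots\times\Delta^{n_k}$ for each element of
$X_\bfn$. A semisimplicial set is \emph{Kan} if every map into it from a horn
extends over the simplex.

A \emph{basepoint} of $X$ is a map from the object $*$ which has one element in
each degree. For based $X$ we put $|X|=\|X\|/\|{*}\|$, as in \cite{LM2}. The
space $\|{*}\|$ is contractible (by \cite[Example 1.14]{ERW} for $k=1$, and by
taking products in general). Hence $\|X\|\to|X|$ is a homotopy equivalence.

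We use three classical facts.
\begin{enumerate}
\item[(A)] Let $X'\subset X$ be semisimplicial sets and let $P$ be Kan. A map
$\|X\|\to\|P\|$ which is semisimplicial on $X'$ is homotopic rel $\|X'\|$ to a
semisimplicial map \cite[Theorem 5.3]{RS}.
\item[(B)] A levelwise weak equivalence of semisimplicial spaces realizes to a
weak equivalence \cite[Theorem 2.2]{ERW}.
\item[(C)] For every space $Y$, the evaluation $\|\Sing Y\|\to Y$ is a weak
equivalence \cite[Lemma 1.11]{ERW}.
\end{enumerate}

Fix $k\geq1$ and a based sphere $T$. Let $E$ be a functor from $\Delta_\inj^k$
to based semisimplicial sets, equipped with natural based homeomorphisms
\begin{equation}
\label{shape}
T\wedge\Delta^\bfn_+\cong|E(\bfn)|.
\end{equation}
For a based semisimplicial set $P$, let $P^E$ be the based $k$-fold
semisimplicial set whose elements of degree $\bfn$ are the based maps
$x:E(\bfn)\to P$. Define
\[
g:|P^E|\to\Map_*(T,|P|),\qquad g[u,x](a)=|x|(a,u).
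\]

\begin{prop}
\label{loop}
If $P$ is Kan then $g$ is a weak equivalence.
\end{prop}

We first extend (C). Let $\Sing^kY$ be the $k$-fold semisimplicial set of
continuous maps $\Delta^\bfn\to Y$.

\begin{lemma}
\label{sing}
The evaluation $\ev:\|\Sing^kY\|\to Y$ is a weak equivalence.
\end{lemma}

\begin{proof}
We use induction, starting from (C). The space $\|\Sing^kY\|$ is the
realization of $p\mapsto\|\Sing^{k-1}(Y^{\Delta^p})\|$. The inclusions of
constant maps $Y\to Y^{\Delta^p}$ are homotopy equivalences, so by induction
and (B) they give a weak equivalence
$\|{*}\|\times\|\Sing^{k-1}Y\|\to\|\Sing^kY\|$. Its composite with $\ev$ is the
projection followed by the evaluation for $k-1$, which is a weak equivalence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{loop}]
Put $Y=\Map_*(T,|P|)$, $A=P^E$ and $B=\Sing^kY$. By \eqref{shape}, realization
defines a map $j:A\to B$, and $\ev\circ\|j\|$ is the composite of the
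equivalence $\|A\|\to|A|$ with $g$. By Lemma \ref{sing} it is enough to show
that $\|j\|$ is a weak equivalence.

Extend $E$ by colimits to all $k$-fold semisimplicial sets. The extension is
left adjoint to $P\mapsto P^E$, and \eqref{shape} extends to a natural
homeomorphism $T\wedge\|X\|_+\cong|E(X)|$, since both sides preserve colimits.
Distinct simplices of the same dimension have distinct barycenters in the based
realization, so the functor $|\ |$ is faithful and detects injectivity. Hence
$j$ is injective, and then so is $E(j):E(A)\to E(B)$.

Consider the map
\[
f:\|E(B)\|\to|E(B)|\cong T\wedge\|B\|_+\to|P|
\]
whose last arrow is adjoint to $\ev$. On $\|E(A)\|$ it is induced by the counit
$c:E(A)\to P$. Since $\|P\|\to|P|$ is a weak equivalence, $f$ lifts, up to
homotopy rel $\|E(A)\|$, to a map into $\|P\|$ which extends $\|c\|$. By (A),
$f$ is therefore homotopic rel $\|E(A)\|$ to the map induced by some extension
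$E(B)\to P$ of $c$. The homotopy descends to $|E(B)|$ because $E(A)$ contains
the basepoint. Taking adjoints, we obtain $r:B\to A$ with
\[
r\circ j=1\qquad\text{and}\qquad \ev\circ\|j\|\circ\|r\|\simeq\ev .
\]
Thus $\|r\|\circ\|j\|$ and $\|j\|\circ\|r\|$ are both weak equivalences, and
hence so is $\|j\|$.
\end{proof}

\section{Quinn's spectrum}
\label{quinn}

In this section and the next two, $\ad$ is an arbitrary ad theory.

\begin{definition}
For $m\in\Z$, let $P_m$ be the semisimplicial set $n\mapsto\ad^m(\Delta^n)$,
based at the trivial ads, and let $Q_m=|P_m|$.
\end{definition}

If $D$ is a subcomplex of $\Delta^n$, then a based semisimplicial map
$\Delta^n/D\to P_m$ is the same as an element of $\ad^m(\Delta^n,D)$. (For
empty $D$ the quotient is $\Delta^n$ with a basepoint adjoined.)

The \emph{join} $\sigma*\tau$ of disjoint oriented faces of a simplex is the
face which they span, oriented by listing the vertices of $\sigma$ before those
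of $\tau$. Thus
\begin{equation}
\label{swap}
\sigma*\tau=(-1)^{(\dim\sigma+1)(\dim\tau+1)}\,\tau*\sigma .
\end{equation}
Write $\Delta^{n+1}=\Delta^n*c$, where $c$ is the last vertex. The formula
$\kappa(\sigma*c)=(-1)^{\dim\sigma}\sigma$ defines an incidence-compatible
$1$-isomorphism $\kappa:\Cell(\Delta^{n+1},\Delta^n\cup c)\to\Cell(\Delta^n)$.

\begin{definition}[{\cite[Section 15]{LM}}]
The spectrum $\bQ$ has spaces $Q_m$ for $m\geq0$ and structure maps
\[
s_Q:S^1\wedge Q_m\to Q_{m+1},\qquad
s_Q(t,[u,F])=[(1-t)u+tc,\ \kappa^*F],
\]
where $S^1=[0,1]/\{0,1\}$. We define $s_Q$ by the same formula for $m<0$.
\end{definition}

\begin{prop}
\label{omega}
The adjoint $Q_m\to\Omega Q_{m+1}$ of $s_Q$ is a weak equivalence for every
$m\in\Z$.
\end{prop}

This rests on the following lemma.

\begin{lemma}
\label{kan}
$P_m$ is Kan.
\end{lemma}

\begin{proof}
By axiom (d), a map from a horn $\Lambda\subset\Delta^n$ to $P_m$ is a
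$\Lambda$-ad $F$. There is a PL homeomorphism $\Lambda\times I\to\Delta^n$
which sends $(x,0)$ to $x$. Indeed, the closed complements of $\Lambda\times0$
and $\Lambda$ in the two boundary spheres are PL balls with the same boundary
$\partial\Lambda$, so we can extend by coning, first over these balls and then
over the interior. This homeomorphism makes $\Lambda\times I$ a subdivision of
$\Delta^n$, with $\Lambda$ as a common subcomplex. Applying axiom (f) to $JF$
gives a $\Delta^n$-ad which extends $F$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{omega}]
Apply Proposition \ref{loop} to $P_{m+1}$, with $T=S^1$ and
$E(n)=\Delta^{n+1}/(\Delta^n\cup c)$, taking \eqref{shape} to be
$(t,u)\mapsto(1-t)u+tc$. By axiom (e), $\kappa^*$ is an isomorphism
$P_m\cong(P_{m+1})^E$, and it identifies the adjoint of $s_Q$ with $g$.
\end{proof}

\section{The symmetric spectrum in terms of joins}
\label{joins}

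A \emph{symmetric spectrum} \cite{HSS,MMSS} consists of based
$\Sigma_k$-spaces $X_k$ and maps $S^1\wedge X_k\to X_{1+k}$ whose iterates
$S^p\wedge X_k\to X_{p+k}$ are $\Sigma_p\times\Sigma_k$-equivariant.

\begin{definition}[{\cite[Definitions 17.2--17.4]{LM}}]
\label{defM}
(i) Let $R_k$ be the $k$-fold semisimplicial set
$\bfn\mapsto\ad^k(\Delta^\bfn)$, based at the trivial ads, and let $M_k=|R_k|$.
In particular $M_0$ is the discrete set $\ad^0(*)$.

(ii) A permutation $\eta\in\Sigma_k$ acts by $\eta[u,F]=[\eta u,\eta F]$. Here
$(\eta u)_j=u_{\eta^{-1}(j)}$, and $\eta F$ is obtained by transporting $F$
along the homeomorphism $u\mapsto\eta u$ and applying $i$ if $\eta$ is odd.%
\footnote{Orientations are transported by the homeomorphism, so interchanging
cells of dimensions $d$ and $d'$ contributes $(-1)^{dd'}$, as in the proof of
\cite[Lemma 18.7]{LM}.}

(iii) Let $e$ denote $\Delta^1$ with its standard orientation, and let
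\[
\lambda:\Cell(\Delta^1\times K,\partial\Delta^1\times K)\to\Cell(K)
\]
be the incidence-compatible $1$-isomorphism $e\times\sigma\mapsto\sigma$.
Define $s_M:S^1\wedge M_k\to M_{1+k}$ by
\[
s_M(t,[u,F])=[((1-t,t),u),\ \lambda^*F].
\]
\end{definition}

\begin{prop}
\label{symm}
These data form a symmetric spectrum $\bM$, which is a functor of the ad
theory.
\end{prop}

Before giving the proof we pass from products to joins. For $k\geq1$, let
$\Delta(\bfn)$ be the simplex whose vertex set is the disjoint union of $k$
\emph{blocks} $[n_1],\dots,[n_k]$. We identify it with a standard simplex by
listing the blocks in \emph{reverse} order, each with its usual ordering. (The
reason is that $\bM$ suspends on the left and $\bQ$ on the right.) Let
$D(\bfn)$ be the subcomplex of faces which miss at least one block. The other
faces are the joins $\sigma_1*\cdots*\sigma_k$ with $\sigma_j$ a face of
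$\Delta^{n_j}$. Writing $d_j=\dim\sigma_j$, define a $(k-1)$-isomorphism
$\theta:\Cell(\Delta(\bfn),D(\bfn))\to\Cell(\Delta^\bfn)$ by
\[
\theta(\sigma_1*\cdots*\sigma_k)=(-1)^w\,\sigma_1\times\cdots\times\sigma_k,
\qquad w=\sum_{j=1}^k(k-j)d_j .
\]

Replacing $\sigma_j$ by a face of codimension one gives an incidence number in
the join which is $(-1)^{j-1}$ times the one in the product, and it changes $w$
by $k-j$. These two signs multiply to $(-1)^{k-1}$, so $\theta$ is
incidence-compatible. Since $k(k-1)$ is even, we have $\theta^*F=F\circ\theta$
for $F$ of degree $k$. Thus axiom (e) says that $\widehat F=F\circ\theta$
defines a bijection
\begin{equation}
\label{hat}
\ad^k(\Delta^\bfn)\to\ad^{2k-1}(\Delta(\bfn),D(\bfn)),\qquad
F\mapsto\widehat F .
\end{equation}
It commutes with face maps, because $w$ depends only on the $d_j$. For $k=0$ we
put $\widehat F=F$ and read an empty join as the positively oriented point.

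\begin{lemma}
\label{formulas}
Let $F\in\ad^k(\Delta^\bfn)$.

{\rm (i)} For $\eta\in\Sigma_k$ we have
\[
\widehat{\eta F}(\sigma_{\eta^{-1}(1)}*\cdots*\sigma_{\eta^{-1}(k)})
=\widehat F(\pm\,\sigma_1*\cdots*\sigma_k),
\]
where $\pm$ is the sign of the induced permutation of the vertices of
$\sigma_1*\cdots*\sigma_k$.

{\rm (ii)} $\widehat{\lambda^*F}(e*\sigma)=\widehat F(\sigma)$, and
$\widehat{\lambda^*F}$ is trivial on the faces not of this form.

{\rm (iii)} If $k\geq1$ then $\widehat{\lambda^*F}=\kappa^*\kappa^*\widehat F$.
\end{lemma}

\begin{proof}
For (i) it is enough to treat the transposition of $j$ and $j+1$. It changes
$w$ by $d_{j+1}-d_j$, and Definition \ref{defM}(ii) contributes the exponent
$1+d_jd_{j+1}$. The total is $(d_j+1)(d_{j+1}+1)$ modulo $2$, as required.

For (ii), placing $e$ in front adds $k$ to $w$, and this cancels the factor
$i^k$ in $\lambda^*F=i^k\circ F\circ\lambda$.

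For (iii), let $c$ and $c'$ be the vertices of $e$; they are the last two
vertices of $\Delta(1,\bfn)$. By \eqref{swap} we have $e*\sigma=\sigma*c*c'$.
With $m=2k-1$ and $d=\dim\sigma$,
\[
(\kappa^*\kappa^*\widehat F)(\sigma*c*c')
=i^{(m+1)+(d+1)}\,i^{m+d}\,\widehat F(\sigma)=\widehat F(\sigma),
\]
and $\kappa^*\kappa^*\widehat F$ is trivial on all other faces. Now use (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{symm}]
Functoriality is clear, so only equivariance needs checking. The $p$-fold
suspension replaces $F$ by $G=(\lambda^*)^pF$. By Lemma \ref{formulas}(ii),
$\widehat G$ takes $e*\cdots*e*\sigma$ to $\widehat F(\sigma)$ and is trivial
elsewhere. By Lemma \ref{formulas}(i), $\Sigma_p$ fixes $G$, since $e$ has two
vertices, and $\Sigma_k$ acts on $G$ through its action on $F$.
\end{proof}

\section{$\bM$ is weakly equivalent to $\bQ$}
\label{compare}

Let $\bU$ be the functor which forgets the group actions in a symmetric
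spectrum.

\begin{thm}
\label{main1}
There are a spectrum $\bC$ and maps of spectra
\[
\bU\bM\longrightarrow\bC\longleftarrow\bQ,
\]
all natural in the ad theory, which are weak equivalences at every level
$k\geq1$.
\end{thm}

We record the consequences first.

\begin{cor}
{\rm (i)} $M_k\to\Omega M_{1+k}$ is a weak equivalence for $k\geq1$.

{\rm (ii)} The right derived functor of $\bU$ takes $\bM$ to $\bQ$.

{\rm (iii)} $\pi_n\bM$ is the bordism group of the ad theory in dimension $n$,
that is, $\ad^{-n}(*)$ modulo the relation of being the two ends of an $I$-ad.
\end{cor}

\begin{proof}
Part (i) follows from the theorem and Proposition \ref{omega}. A symmetric
spectrum with property (i) is semistable, which means that its map to a fibrant
replacement is an isomorphism on homotopy groups \cite[Example 4.2]{Schwede}.
This gives (ii).

By the theorem and Proposition \ref{omega}, $\pi_n\bM\cong\pi_0Q_{-n}$, which
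is the set described in (iii). The ad which defines the sum $H$ of $F$ and $G$
in \cite[Definition 4.5]{LM} reindexes to a $2$-simplex of $P_{1-n}$ with edges
$\kappa^*F$, $\kappa^*G$ and $\kappa^*H$. So this sum agrees with the product
in $\pi_1Q_{1-n}$.
\end{proof}

We now prove Theorem \ref{main1}. For $k\geq1$ let
\[
T_k=\Delta^{k-1}/\partial\Delta^{k-1},\qquad Z_k=\Map_*(T_k,Q_{2k-1}).
\]
Thus $T_k$ is a $(k-1)$-sphere. Define $g_k:M_k\to Z_k$ by
\[
g_k[u,F](a)=[a_1u_1+\cdots+a_ku_k,\ \widehat F],
\]
where $a=(a_1,\dots,a_k)$ in barycentric coordinates, and $u_j$ is regarded as
a point of the face of $\Delta(\bfn)$ spanned by the $j$-th block.

\begin{prop}
\label{level}
$g_k$ is a weak equivalence.
\end{prop}

\begin{proof}
Let $E(\bfn)=\Delta(\bfn)/D(\bfn)$. The points of $\Delta(\bfn)$ outside
$D(\bfn)$ are uniquely of the form $\sum a_ju_j$ with all $a_j>0$, so
$(a,u)\mapsto\sum a_ju_j$ is a natural homeomorphism
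$T_k\wedge\Delta^\bfn_+\cong|E(\bfn)|$. By \eqref{hat} we have
$R_k\cong(P_{2k-1})^E$, and $g_k$ corresponds to $g$. Now apply Lemma \ref{kan}
and Proposition \ref{loop}.
\end{proof}

\begin{remark}
The same proof applies to the functor $n\mapsto E(0,\dots,0,n)$. It shows that
the composite of $g_k$ with the inclusion $Q_k\to M_k$ of the last
semisimplicial direction is a weak equivalence. So this inclusion is a weak
equivalence too, which is \cite[Proposition 17.7]{LM}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main1}]
Write $s_Q^p:S^p\wedge Q_m\to Q_{m+p}$ for the iterated structure map. Every
based map of $(k+1)$-spheres $h:S^1\wedge T_{k+1}\to S^2\wedge T_k$ determines
a map
\[
s_h:S^1\wedge Z_k\to Z_{k+1},\qquad
s_h(t,f)(a)=s_Q^2\bigl((1\wedge f)(h(t,a))\bigr).
\]
We will see that the structure maps of $\bM$ and of $\bQ$ both correspond to
maps of this form.

We begin with $\bM$. Let $a=(a_0,\dots,a_k)$. By Lemma \ref{formulas}(iii),
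\[
g_{k+1}(s_M(t,[u,F]))(a)=
\Bigl[\sum_{j=1}^k a_ju_j+a_0(1-t)c+a_0tc',\ \kappa^*\kappa^*\widehat F\Bigr].
\]
On the other hand,
\[
s_Q^2(t',t'',[v,\widehat F])=
\bigl[(1-t')(1-t'')v+(1-t')t''c+t'c',\ \kappa^*\kappa^*\widehat F\bigr].
\]
Comparing coefficients gives
\begin{equation}
\label{Mside}
g_{k+1}\circ s_M=s_{h_k}\circ(1\wedge g_k),
\end{equation}
where
\[
h_k(t,a)=\Bigl(a_0t,\ \frac{a_0(1-t)}{1-a_0t},\
\frac{(a_1,\dots,a_k)}{1-a_0}\Bigr).
\]
This formula is a homeomorphism from $(0,1)\times\operatorname{int}\Delta^k$ to
$(0,1)^2\times\operatorname{int}\Delta^{k-1}$; the inverse is determined by
$a_0=t'+(1-t')t''$ and $t=t'/a_0$. So $h_k$ is a homeomorphism of the one-point
compactifications $S^1\wedge T_{k+1}$ and $S^2\wedge T_k$.

Next we treat $\bQ$. Choose based homeomorphisms $b_k:T_k\to S^{k-1}$, and
define $q_k:Q_k\to Z_k$ by $q_k(x)(a)=s_Q^{k-1}(b_k(a),x)$. This is a weak
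equivalence by Proposition \ref{omega}. Using
$S^k\wedge S^1=S^2\wedge S^{k-1}$, put
$h'_k(t,a)=(1\wedge b_k^{-1})(b_{k+1}(a),t)$. Then
\begin{equation}
\label{Qside}
q_{k+1}\circ s_Q=s_{h'_k}\circ(1\wedge q_k),
\end{equation}
because both sides send $(t,x)$ to the map
$a\mapsto s_Q^{k+1}(b_{k+1}(a),t,x)$.

The homeomorphism $h_k^{-1}h'_k$ has degree $\pm1$, and composing $b_{k+1}$
with a reflection changes the sign. We may therefore choose $b_2,b_3,\dots$ in
turn so that all these degrees are $1$. Then there are based homotopies
$h_{k,r}$, $r\in I$, from $h_k$ to $h'_k$. None of these choices involves the
ad theory.

For $k\geq1$ let $C_k=I_+\wedge Z_k$, with structure map
\[
(t,r,f)\mapsto(r,\ s_{h_{k,r}}(t,f)).
\]
Map $M_k$ to the end $r=0$ by $g_k$, and $Q_k$ to the end $r=1$ by $q_k$. These
maps are weak equivalences, and they commute with the structure maps by
\eqref{Mside} and \eqref{Qside}. Finally let $C_0=M_0\vee Q_0$, with the
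structure map which makes the two inclusions compatible with the maps at level
$1$.
\end{proof}

\section{Ring spectra and monoidal functors}
\label{mult}

\begin{definition}[cf.\ {\cite[Section 18]{LM}}]
\label{pairing}
A \emph{pairing} of ad theories with targets $\A'$ and $\A''$ into one with
target $\A$ is a functor $\boxtimes:\A'\times\A''\to\A$ with the following
properties.

(a) It adds dimensions. On objects and morphisms it satisfies
$ix\boxtimes y=i(x\boxtimes y)=x\boxtimes iy$, and a product with $\emptyset$
is $\emptyset$.

(b) If $F$ is a $K$-ad of degree $k$ and $G$ is an $L$-ad of degree $l$, the
formula
\[
(F\boxtimes G)(\sigma\times\tau)=
F((-1)^{l\dim\sigma}\sigma)\boxtimes G(\tau)
\]
defines a $(K\times L)$-ad of degree $k+l$.
\end{definition}

The formula in (b) is an equation of functors on $\Cell(K)\times\Cell(L)$. It
determines $F\boxtimes G$, since every morphism of $\Cell(K\times L)$ is a
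product of morphisms.

\begin{definition}
Let $(\V,\otimes,1)$ be a strict monoidal category. A \emph{multiplicative
family} over $\V$ consists of a functor $v\mapsto\ad_v$ from $\V$ to ad
theories, pairings of $\ad_v$ and $\ad_{v'}$ into $\ad_{v\otimes v'}$, and an
element $U\in\ad_1^0(*)$. The functors $\boxtimes$ are required to be natural
in $v$ and $v'$, to be strictly associative, and to have $U(*)$ as a strict
two-sided unit.
\end{definition}

When $\V$ is the trivial category, this is a \emph{multiplicative ad theory} in
the sense of \cite[Definition 18.4]{LM}.

\begin{thm}
\label{main2}
For a multiplicative family, the symmetric spectra $\bM_v$ form a monoidal
functor: there are natural maps $\bM_v\wedge\bM_{v'}\to\bM_{v\otimes v'}$ and a
map $\bS\to\bM_1$ for which the associativity and unit diagrams commute
strictly. In particular, the symmetric spectrum of a multiplicative ad theory
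is a symmetric ring spectrum.
\end{thm}

\begin{example}
Laures and McClure construct multiplicative families for geometric Poincar\'e
bordism and for symmetric L-theory \cite[Sections 7, 9, 13 and 19]{LM}. For
these families Theorem \ref{main2} is \cite[Theorem 19.2]{LM}. By Theorem
\ref{main1}, the resulting monoidal functors are naturally weakly equivalent to
the corresponding Quinn spectra.
\end{example}

The proof of the theorem uses one more formula for joins.

\begin{lemma}
\label{product}
For $F\in\ad^k(\Delta^{\mathbf m})$ and $G\in\ad^l(\Delta^\bfn)$ we have
\[
\widehat{F\boxtimes G}(\sigma*\tau)=\widehat F(\sigma)\boxtimes\widehat G(\tau).
\]
\end{lemma}

\begin{proof}
Let $\sigma=\sigma_1*\cdots*\sigma_k$. The exponent $w$ for $\sigma*\tau$ is
the sum of the exponents for $\sigma$ and $\tau$ and the number
$l(d_1+\cdots+d_k)$. This last term cancels the sign in Definition
\ref{pairing}(b).
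\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By the definition of the smash product \cite[Section 2.2]{HSS}, a map of
symmetric spectra $\mathbf X\wedge\mathbf Y\to\mathbf W$ amounts to
$\Sigma_k\times\Sigma_l$-equivariant maps $\mu:X_k\wedge Y_l\to W_{k+l}$ such
that
\begin{equation}
\label{bimorphism}
\mu(s(t,x),y)=s(t,\mu(x,y)),\qquad
\mu(x,s(t,y))=\chi\, s(t,\mu(x,y)).
\end{equation}
Here $s$ denotes the structure maps, and $\chi\in\Sigma_{1+k+l}$ moves the
first letter past the next $k$.

The product of ads commutes with face maps, and it is trivial if either factor
is. So we can define
\[
\mu([u,F],[u',G])=[(u,u'),F\boxtimes G].
\]
This is equivariant by Lemmas \ref{formulas}(i) and \ref{product}. By Lemmas
\ref{formulas}(ii) and \ref{product}, the three ads
\[
\lambda^*(F\boxtimes G),\qquad (\lambda^*F)\boxtimes G,\qquad
F\boxtimes(\lambda^*G)
\]
correspond under \eqref{hat} to ads with the same value
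$\widehat F(\sigma)\boxtimes\widehat G(\tau)$ on $e*\sigma*\tau$,
$e*\sigma*\tau$ and $\sigma*e*\tau$ respectively, and trivial on the faces not
of these forms. So the first two are equal. Since $e$ has two vertices, Lemma
\ref{formulas}(i) shows that the third is $\chi$ applied to the first. This
proves \eqref{bimorphism}.

The resulting maps are natural because $\boxtimes$ is. They are associative
because both $(F\boxtimes G)\boxtimes H$ and $F\boxtimes(G\boxtimes H)$
correspond to
\[
\sigma*\tau*\rho\ \mapsto\
\widehat F(\sigma)\boxtimes\widehat G(\tau)\boxtimes\widehat H(\rho).
\]
Finally, the sphere spectrum $\bS$ is free on one point at level $0$, so $U$
determines a map $\bS\to\bM_1$. The unit diagrams can be checked on this
generator, where they say that $U\boxtimes F=F=F\boxtimes U$.
\end{proof}

\begin{remark}
\label{kanonly}
In the proofs of Theorems \ref{main1} and \ref{main2}, axioms (d), (f) and (g)
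of Definition \ref{defad} enter only through Lemma \ref{kan}. Both theorems
therefore remain true if these three axioms are replaced by the assumption that
every $P_m$ is Kan.
\end{remark}

\end{document}
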